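\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\til}{\widetilde}

\title[Pinning of the half-space log-gamma polymer]{A short proof of pinning for the half-space log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Zhu proved that in the bound phase the endpoint of the half-space
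log-gamma polymer stays at distance $O(1)$ from the diagonal, and they identified
its limiting quenched law. We give a short, self-contained proof of these results.
It rests on the ratio of the partition function to its stationary version.
Monotonicity of this ratio gives pinning, with an exponential tail that is uniform
in the length of the polymer. A law of large numbers shows that the ratio has a
positive limit throughout a cone around the diagonal. This gives the limiting
endpoint law, and also Gaussian fluctuations of the free energy up to a
macroscopic distance from the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer in a half-space is drawn both to favorable regions of the bulk
and to the wall. Kardar \cite{Kar85} predicted that a sufficiently attractive wall
wins this competition and binds the polymer. For log-gamma weights, Das and Zhu
\cite{DZ24} proved that the endpoint is pinned in the whole bound phase. Their
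argument combines the half-space Gibbsian line ensemble \cite{BCD23}, the
fluctuation theorems of \cite{BW23}, and a combinatorial map on non-intersecting
paths. In this paper we derive their main theorems directly from the recursion for
the partition function. Apart from classical limit theorems for independent random
variables, the only input is the beta-gamma identity.

\subsection{The model and the main results}
Let $\theta>0$, $\alpha>-\theta$ and $\I=\{(i,j)\in\Z^2\mid 1\le j\le i\}$. Write
$\Gam(\beta)$ for the law with density $x^{\beta-1}e^{-x}/\Gamma(\beta)$ on
$(0,\infty)$. The weights $(W_{i,j})_{(i,j)\in\I}$ are independent, with
\[
 1/W_{i,i}\sim\Gam(\theta+\alpha),\qquad 1/W_{i,j}\sim\Gam(2\theta)\quad (i>j).
\]
All paths are up-right lattice paths in $\I$, unless stated otherwise. The weight of
a path is $W(\pi)=\prod_{(i,j)\in\pi}W_{i,j}$. The point-to-point and point-to-line
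partition functions are
\[
 Z(m,n)=\sum_{\pi:(1,1)\to(m,n)}W(\pi),\qquad Z(N)=\sum_{r=0}^{N-1}Z(N+r,N-r).
\]
The polymer measure $\Pr^W$ gives mass $W(\pi)/Z(N)$ to each path of $2N-2$ steps
from $(1,1)$. If $\pi(2N-2)$ denotes the height of the endpoint, then
\begin{equation}\label{eq:end}
 \Pr^W\big(\pi(2N-2)=N-r\big)=\frac{Z(N+r,N-r)}{Z(N)},\qquad 0\le r\le N-1.
\end{equation}
The bound phase is the range $\alpha\in(-\theta,0)$. In this range we set
\begin{equation}\label{eq:rho}
 s=\min\{1,|\alpha|\},\qquad
 \rho=\frac{\Gamma(\theta+\alpha+s)\,\Gamma(\theta-\alpha-s)}
 {\Gamma(\theta+\alpha)\,\Gamma(\theta-\alpha)}.
\end{equation}

\begin{theorem}[Bounded endpoint]\label{t:pin}
Let $\theta>0$ and $\alpha\in(-\theta,0)$. Then $\rho<1$, and for all $N,k\ge1$,
\[
 \Ex\big[\Pr^W\big(\pi(2N-2)\le N-k\big)\big]\le\frac{\rho^k}{1-\rho}.
\]
In particular, for every $\delta>0$,
\begin{equation}\label{eq:pin}
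 \lim_{k\to\infty}\ \sup_{N\ge1}\
 \Pr\Big(\Pr^W\big(\pi(2N-2)\le N-k\big)>\delta\Big)=0.
\end{equation}
\end{theorem}

The double limit in probability proved in \cite[Theorem 1.1]{DZ24} is
\eqref{eq:pin} with $\limsup_N$ in place of $\sup_N$. The next two results are
Theorems 1.3 and 1.4 of \cite{DZ24}. They involve the following walk.

\begin{definition}\label{d:walk}
A \emph{log-gamma random walk} $(S_r)_{r\ge0}$ has $S_0=0$ and i.i.d.\ steps
distributed as $\log U-\log V$, where $U\sim\Gam(\theta-\alpha)$ and
$V\sim\Gam(\theta+\alpha)$ are independent.
\end{definition}

\begin{theorem}\label{t:walk}
Let $\theta>0$, $\alpha\in(-\theta,0)$ and $k\ge1$. As $N\to\infty$,
\[
 \left(\frac{Z(N+r,N-r)}{Z(N,N)}\right)_{r=0}^k\xrightarrow{d}
 \big(e^{-S_r}\big)_{r=0}^k .
\]
\end{theorem}

\begin{theorem}\label{t:law}
Let $\theta>0$, $\alpha\in(-\theta,0)$ and $k\ge1$. The sum
$Q=\sum_{r\ge0}e^{-S_r}$ is almost surely finite, and as $N\to\infty$,
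\[
 \Big(\Pr^W\big(\pi(2N-2)=N-r\big)\Big)_{r=0}^k\xrightarrow{d}
 \big(Q^{-1}e^{-S_r}\big)_{r=0}^k .
\]
\end{theorem}

\subsubsection{Gaussian fluctuations}
The same argument gives the fluctuations of the free energy. With
$\Psi=\Gamma'/\Gamma$, put
\begin{align*}
 R&=-\Psi(\theta+\alpha)-\Psi(\theta-\alpha), &
 \tau&=\Psi(\theta-\alpha)-\Psi(\theta+\alpha),\\
 \sigma^2&=\Psi'(\theta+\alpha)-\Psi'(\theta-\alpha), &
 v&=\Psi'(\theta+\alpha)+\Psi'(\theta-\alpha).
\end{align*}

\begin{theorem}\label{t:clt}
Let $\theta>0$ and $\alpha\in(-\theta,0)$. For $1\le i\le k$, let $a_{N,i}$ be
nonnegative integers with $a_{N,i}/N\to t_i\in[0,\sigma^2/v)$. Then
\[
 \left(\frac{\log Z(N+a_{N,i},N-a_{N,i})-RN+\tau a_{N,i}}{\sqrt N}\right)_{i=1}^k
\]
converges in distribution to a centered Gaussian vector with covariances
$\sigma^2-v\max\{t_i,t_j\}$.
\end{theorem}

The case $a_{N,i}=0$ is the bound phase central limit theorem of \cite{IMS22}. The
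case $a_{N,i}=o(\sqrt N)$ is \cite[Theorem 1.7]{DZ24}, whose proof uses
\cite{IMS22}. Gaussian limits at larger distances were predicted in the discussion
following that theorem.

\subsection{Proof ideas}
We add a random row below $\I$ and obtain a second partition function $Y$ in the
same environment. The row is chosen so that $Y$ is stationary. Along each
antidiagonal, $-\log Y$ then has exactly the increments of a log-gamma random walk.
We study the ratio
\[
 f(m,n)=Z(m,n)/Y(m,n).
\]

\subsubsection{Monotonicity}
Since $Z$ and $Y$ obey the same linear recursion, $f(i,j)$ is a weighted average of
$f(i-1,j)$ and $f(i,j-1)$. On the added row, $f$ vanishes except next to the
diagonal. It follows that $f$ decreases as one moves away from the diagonal. Hence
$Z(N+r,N-r)/Z(N,N)$ is at most the corresponding ratio for $Y$, which has the law of
$e^{-S_r}$. The walk has positive drift when $\alpha<0$, and Theorem~\ref{t:pin}
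follows.

\subsubsection{A matching lower bound}
Splitting paths at their last visit to the diagonal gives
\begin{equation}\label{eq:idea}
 (1-\e)\,f(n,n)\le f(m,n)\le f(n,n),
\end{equation}
where $\e$ is the share of $Y(m,n)$ carried by paths that miss the diagonal. These
paths do not see the diagonal weights, so they can be compared with a stationary
model with a different $\alpha$. This shows that $\e$ is exponentially small in a
cone. Since $f(n+1,n)=f(n+1,n+1)$, the bound \eqref{eq:idea} also keeps $f(n,n)$ away
from zero. Thus $Z$ is asymptotically a fixed random multiple of $Y$, and the other
three theorems become statements about random walks.

\subsection{Related works and future directions}
The stationary log-gamma polymer and its Burke property are due to
Sepp\"al\"ainen \cite{Sep12}. The half-space version used here is from
\cite[Proposition 4.5]{BKLD20}; see also \cite{BC23}. Lemma~\ref{l:burke} is that
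known result, and we include the usual induction. Lemma~\ref{l:mono} is a form of
the standard comparison of ratios of partition functions \cite{Sep12,GRSY15}.
Comparing stationary models with nearby parameters is also a standard device
\cite{BCS06,Sep12}. Comets and Nguyen \cite{CN16} used the random walk structure to
localize the endpoint of the stationary model in the quadrant. It is remarked in
\cite{DZ24} that pinning and the endpoint law are easily checked for the stationary
half-space model.

The closest precedent for our proof of Theorem~\ref{t:pin} is the work of Gu and Tao
\cite{GT24} on the half-space KPZ equation. They bound the mean endpoint
displacement of a continuum polymer by stochastic domination, comparing a path
started at the wall with one started from equilibrium. For half-space geometric last
passage percolation, Das, Sorensen and Yang \cite{DSY26} bound increments from above
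by stationary ones through path crossing. They treat the solution started from a
point of the diagonal with line ensembles and exact formulas. In our setting that
step is done by the lower bound in \eqref{eq:idea}.

The idea that paths avoiding the diagonal have a smaller free energy appears in
\cite[Section 3]{DZ24}, and it is the hypothesis of Ginsburg's work \cite{Gin23}.
Ginsburg deduces pinning and Gaussian fluctuations for general weights from such a
gap, using large deviation estimates and coalescence. He indicates that his method
extends to log-gamma weights, with the gap supplied by \cite{IMS22}. Here
Theorem~\ref{t:pin} needs no gap, and the gap needed for the other theorems is proved
in Lemma~\ref{l:avoid}. A zero temperature counterpart of Theorem~\ref{t:clt}, for
geometric weights, was obtained by Dimitrov and Zhou \cite{DiZ25} from Pfaffian Schur
processes.

Our argument is limited to $\alpha<0$. For $\alpha>0$ the increments have a
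different limit, found by Das and Serio \cite{DS24}, and it would be interesting to
have an elementary proof of that result as well.

\subsection*{Outline}
Section~\ref{s:tools} introduces $Y$ and proves that $f$ is monotone.
Section~\ref{s:ratio} proves that $f$ converges. The main theorems are deduced in
Section~\ref{s:main}. Theorem~\ref{t:pin} does not depend on Section~\ref{s:ratio}.

\subsection*{Notation}
$\Pr$ and $\Ex$ refer to the environment, including the added row. We use that
$\log G$ has mean $\Psi(\beta)$, variance $\Psi'(\beta)$ and finite moments of all
orders when $G\sim\Gam(\beta)$. The function $\Psi'$ is positive and strictly
decreasing. We assume $\alpha\in(-\theta,0)$, except in Section~\ref{s:stat}.

\section{Basic framework and tools}\label{s:tools}

\subsection{The stationary partition function}\label{s:stat}
In this subsection $\alpha$ is any number in $(-\theta,\theta)$. Given values
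$F(i,0)$ for $i\ge1$, consider the recursion
\begin{equation}\label{eq:rec}
 F(j,j)=W_{j,j}F(j,j-1),\qquad
 F(i,j)=W_{i,j}\big(F(i-1,j)+F(i,j-1)\big)\qquad(i>j\ge1).
\end{equation}
Its solution on $\I$ is
\begin{equation}\label{eq:paths}
 F(m,n)=\sum_{k=1}^m F(k,0)\sum_{\pi:(k,1)\to(m,n)}W(\pi).
\end{equation}
In particular, $Z$ is the solution with $Z(1,0)=1$ and $Z(i,0)=0$ for $i\ge2$.

\begin{definition}\label{d:Y}
Let $A_1,A_2,\ldots$ be i.i.d.\ $\Gam(\theta-\alpha)$ variables, independent of the
weights. The \emph{stationary partition function} $Y$ is the solution of
\eqref{eq:rec} with $Y(i,0)=(A_1\cdots A_i)^{-1}$. We also set $Y(0,0)=1$.
\end{definition}

A \emph{staircase} is an infinite lattice path that starts at some $(n,n)$ with
$n\ge0$, takes steps $(1,0)$ and $(0,-1)$, and eventually runs along row $0$. The
\emph{label} of an edge is the value of $Y$ at its left or lower end divided by the
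value at its other end.

\begin{lemma}[Burke property]\label{l:burke}
The labels along a fixed staircase are independent. Horizontal labels have law
$\Gam(\theta-\alpha)$, and vertical labels have law $\Gam(\theta+\alpha)$.
\end{lemma}

\begin{proof}
The claim holds for row $0$, where the labels are the $A_i$. Any other staircase is
reached from row $0$ by adding the finitely many vertices of $\I$ on or below it, row
by row and from left to right. The weight of the vertex being added has not been used
before, so it is independent of the current labels. We check that each addition
preserves the claim.

Adding $(j,j)$ replaces the first edge $(j-1,j-1)\to(j,j-1)$ by the edge
$(j,j)\to(j,j-1)$. The new label is $1/W_{j,j}\sim\Gam(\theta+\alpha)$.

Adding $(i,j)$ with $i>j$ replaces the corner $(i-1,j)\to(i-1,j-1)\to(i,j-1)$ by
$(i-1,j)\to(i,j)\to(i,j-1)$. Let $U$ and $V$ be the old horizontal and vertical
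labels, and let $C=1/W_{i,j}\sim\Gam(2\theta)$. By \eqref{eq:rec}, the new horizontal
and vertical labels are
\[
 \frac{CU}{U+V}\qquad\text{and}\qquad\frac{CV}{U+V}.
\]
The beta-gamma identity says that $U+V$ has law $\Gam(2\theta)$ and is independent of
$U/(U+V)$. So replacing $C$ by $U+V$ does not change the law of the new pair, which is
therefore the law of $(U,V)$. The new pair is a function of $(U,V,C)$, so it is
independent of the other labels.
\end{proof}

\begin{corollary}\label{c:stat}
\textup{(a)} For each $N$, the process
\[
 S^N_r:=\log Y(N,N)-\log Y(N+r,N-r),\qquad 0\le r\le N,
\]
has the law of $(S_r)_{r=0}^N$.

\textup{(b)} Let $\kappa>1$ and $m_n=\lceil\kappa n\rceil$. Almost surely,
\[
 \tfrac1n\log Y(m_n,n)\to\lambda(\alpha):=-\kappa\Psi(\theta-\alpha)-\Psi(\theta+\alpha).
\]
\end{corollary}

\begin{proof}
For (a), apply Lemma~\ref{l:burke} to the staircase that alternates down and right
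steps from $(N,N)$ to $(2N,0)$. For (b), write
\[
 -\log Y(m_n,n)=\sum_{i=1}^{m_n}\log A_i+\sum_{j=1}^n\log\frac{Y(m_n,j-1)}{Y(m_n,j)}.
\]
Each of the two sums has i.i.d.\ terms, with means $\Psi(\theta-\alpha)$ and
$\Psi(\theta+\alpha)$ respectively. For the second sum, this is Lemma~\ref{l:burke}
for the staircase that descends along column $m_n$. By the fourth moment bound, each
sum deviates from its mean by more than $\delta n$ with probability $O(n^{-2})$, for
any fixed $\delta>0$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Monotonicity of the ratio}
Set $f=Z/Y$ and $f_n=f(n,n)$.

\begin{lemma}\label{l:mono}
For all $(i,j)\in\I$ we have $f(i+1,j)\le f(i,j)$ and $f(i,j-1)\le f(i,j)$.
Moreover, $f_{n+1}=f(n+1,n)\le f_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The weights cancel when we divide the recursion for $Z$ by the recursion for $Y$:
\[
 f(j,j)=f(j,j-1),\qquad
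 f(i,j)=\frac{Z(i-1,j)+Z(i,j-1)}{Y(i-1,j)+Y(i,j-1)}\quad(i>j).
\]
Thus for $i>j$, the value $f(i,j)$ lies between $f(i,j-1)$ and $f(i-1,j)$.

We argue by induction on the row. Assume that $f(i,j-1)$ is nonincreasing in $i\ge j$.
This holds for $j=1$, since $f(1,0)>0$ and $f(i,0)=0$ for $i\ge 2$. Let $i>j$ and
suppose that $f(i-1,j)\ge f(i-1,j-1)$, as is the case when $i-1=j$. Then
$f(i-1,j)\ge f(i,j-1)$, and so
\[
 f(i,j-1)\le f(i,j)\le f(i-1,j).
\]
Induction on $i$ gives both inequalities in row $j$. The last assertion follows from
$f(n+1,n+1)=f(n+1,n)$.
\end{proof}

By the lemma, for $0\le r\le N-1$,
\begin{equation}\label{eq:key}
 \frac{Z(N+r,N-r)}{Z(N,N)}=g^N_r\,e^{-S^N_r},\qquad\text{where}\quad
 g^N_r:=\frac{f(N+r,N-r)}{f(N,N)}\le1.
\end{equation}

\subsection{A tail bound for the walk}
Recall $s$ and $\rho$ from \eqref{eq:rho}.

\begin{lemma}\label{l:tail}
We have $\rho<1$, and $\Ex\big[\big(\sum_{r\ge k}e^{-S_r}\big)^s\big]\le\rho^k/(1-\rho)$
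for all $k\ge0$.
\end{lemma}

\begin{proof}
With $U,V$ as in Definition~\ref{d:walk}, $\Ex[e^{-sS_1}]=\Ex[V^s]\,\Ex[U^{-s}]=\rho$.
Since $\Psi$ is strictly increasing and $s\le-\alpha$,
\[
 \log\rho=\int_0^s\big(\Psi(\theta+\alpha+u)-\Psi(\theta-\alpha-u)\big)\,du<0.
\]
Since $s\le1$, we have $(\sum_{r\ge k}e^{-S_r})^s\le\sum_{r\ge k}e^{-sS_r}$. Now take
expectations.
\end{proof}

\section{Controlling the ratio}\label{s:ratio}

In this section we show that $f$ has a positive limit in a cone. Let
$\kappa_c=\Psi'(\theta+\alpha)/\Psi'(\theta-\alpha)$, which exceeds $1$ because
$\alpha<0$. Fix $\kappa\in(1,\kappa_c)$ and put $m_n=\lceil\kappa n\rceil\ge n+1$. Let
$\til Y(m,n)$ be the part of the sum \eqref{eq:paths} for $Y(m,n)$ that comes from
paths with no vertex on the diagonal, and set
\[
 \e_n=\til Y(m_n,n)/Y(m_n,n).
\]
We have $\e_n<1$, since the paths from $(1,1)$ are not counted in $\til Y$.

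\begin{lemma}\label{l:avoid}
Almost surely, $\sum_n\e_n<\infty$.
\end{lemma}

\begin{proof}
The function $\lambda$ of Corollary~\ref{c:stat}(b) satisfies
$\lambda'(\alpha)=\kappa\Psi'(\theta-\alpha)-\Psi'(\theta+\alpha)<0$. So we can choose
$\beta\in(\alpha,\theta)$ with $\lambda(\beta)<\lambda(\alpha)$.

Build a stationary partition function $Y_\beta$ with parameter $\beta$ as follows.
Keep the off-diagonal weights, and take new independent diagonal weights whose
reciprocals are $\Gam(\theta+\beta)$. In place of $A_i$, use its quantile transform
$A_i'\sim\Gam(\theta-\beta)$. Gamma laws increase stochastically with their
parameter, so $A_i'\le A_i$, and hence $Y_\beta(k,0)\ge Y(k,0)$ for all $k$.

A path that avoids the diagonal has the same weight in both models. Therefore
$\til Y\le Y_\beta$. Applying Corollary~\ref{c:stat}(b) to $Y_\beta$ and to $Y$, we get
$\limsup_n\frac1n\log\e_n\le\lambda(\beta)-\lambda(\alpha)<0$ almost surely.
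\end{proof}

\begin{proposition}\label{p:ratio}
Almost surely, $f_n$ decreases to a limit $f_\infty\in(0,\infty)$, and
\[
 \lim_{n\to\infty}\ \max_{n\le m\le\kappa n}|f(m,n)-f_\infty|=0.
\]
\end{proposition}

\begin{proof}
Fix $n$. For $1\le j\le n$, let $E_j$ be the sum of $W(\pi)/W_{j,j}$ over the paths
from $(j,j)$ to $(m_n,n)$ that do not return to the diagonal. Splitting each path at
its last diagonal vertex gives
\[
 Z(m_n,n)=\sum_{j=1}^nZ(j,j)E_j,\qquad
 (1-\e_n)\,Y(m_n,n)=\sum_{j=1}^nY(j,j)E_j.
\]
By Lemma~\ref{l:mono}, $Z(j,j)=f_jY(j,j)\ge f_nY(j,j)$ for $j\le n$. Hence
$f(m_n,n)\ge(1-\e_n)f_n$. As $f$ is nonincreasing along row $n$, we obtain
\begin{equation}\label{eq:sandwich}
 (1-\e_n)f_n\le f(m,n)\le f_n\qquad\text{for } n\le m\le m_n.
\end{equation}
The choice $m=n+1$ gives $(1-\e_n)f_n\le f_{n+1}\le f_n$. So $f_n$ decreases to a limit
\[
 f_\infty\ge f_1\prod_{n\ge1}(1-\e_n),
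\]
which is positive by Lemma~\ref{l:avoid}. The uniform convergence follows from
\eqref{eq:sandwich} and $\e_n\to0$.
\end{proof}

\section{Proof of main theorems}\label{s:main}

\subsection{Proof of Theorems \ref{t:pin}, \ref{t:walk} and \ref{t:law}}

\begin{proof}[Proof of Theorem \ref{t:pin}]
Let $P=\Pr^W(\pi(2N-2)\le N-k)$. By \eqref{eq:end}, the inequality $Z(N)\ge Z(N,N)$,
and \eqref{eq:key},
\[
 P\le\sum_{r=k}^{N-1}\frac{Z(N+r,N-r)}{Z(N,N)}\le\sum_{r=k}^{N-1}e^{-S^N_r}.
\]
Since $P\le1$, Corollary~\ref{c:stat}(a) and Lemma~\ref{l:tail} give
$\Ex[P]\le\Ex[P^s]\le\rho^k/(1-\rho)$. Markov's inequality gives \eqref{eq:pin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:walk}]
For each fixed $r$, Proposition~\ref{p:ratio} gives $g^N_r\to1$ almost surely. The
theorem follows from \eqref{eq:key}, Corollary~\ref{c:stat}(a) and Slutsky's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
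Lemma~\ref{l:tail} with $k=0$ shows that $Q<\infty$ almost surely. By \eqref{eq:end} and
\eqref{eq:key},
\[
 \Pr^W\big(\pi(2N-2)=N-r\big)=\frac{g^N_re^{-S^N_r}}{D_N},\qquad
 D_N:=\sum_{p=0}^{N-1}g^N_pe^{-S^N_p}.
\]
Put $Q_N=\sum_{p=0}^{N-1}e^{-S^N_p}$. For $K<N$,
\[
 0\le Q_N-D_N\le\sum_{p=0}^{K-1}(1-g^N_p)e^{-S^N_p}+\sum_{p=K}^{N-1}e^{-S^N_p}.
\]
For fixed $K$, the first sum tends to $0$ in probability as $N\to\infty$. The second
has $s$-th moment at most $\rho^K/(1-\rho)$ for every $N$. Hence $Q_N-D_N\to0$ in
probability. By Corollary~\ref{c:stat}(a), the vector $(S^N_0,\ldots,S^N_k,Q_N)$
converges in distribution to $(S_0,\ldots,S_k,Q)$. Since $Q\ge1$ and $g^N_r\to1$,
Slutsky's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:clt}}
Let $\xi_N\in\R^k$ be the vector in the statement, and let
\[
 \eta_N=\frac1{\sqrt N}\sum_{i=1}^{2N}\big(\log A_i-\Psi(\theta-\alpha)\big).
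\]
The variable $\eta_N$ is independent of $\xi_N$, because $Z$ does not involve the $A_i$.
It converges in distribution to a centered Gaussian with variance
$2\Psi'(\theta-\alpha)$. We find the limit of $\xi_N$ after adding $\eta_N$ to each
coordinate, and then remove $\eta_N$.

\medskip
\noindent\textbf{Step 1.}
We have $\log Y(N+a,N-a)-\log Y(2N,0)=S^N_N-S^N_a$ and
$-\log Y(2N,0)=\sum_{i=1}^{2N}\log A_i$. Using $R+2\Psi(\theta-\alpha)=\tau$, we get, with
$a=a_{N,i}$,
\[
 \xi_{N,i}+\eta_N=\frac{S^N_N-S^N_a-\tau(N-a)}{\sqrt N}+\frac{\log f(N+a,N-a)}{\sqrt N}.
\]
The condition $t_i<\sigma^2/v$ is equivalent to $(1+t_i)/(1-t_i)<\kappa_c$. So
Proposition~\ref{p:ratio}, with $\kappa$ close enough to $\kappa_c$, shows that the last
term tends to $0$ almost surely. The steps of $S^N$ are i.i.d.\ with mean $\tau$ and
variance $v$. By the central limit theorem, $(\xi_{N,i}+\eta_N)_{i=1}^k$ converges in
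distribution to a centered Gaussian vector with covariances $v(1-\max\{t_i,t_j\})$.

\medskip
\noindent\textbf{Step 2.}
Let $u\in\R^k$ and $\bar u=\sum_iu_i$. By independence and Step 1,
\[
 \Ex\big[e^{\mathrm i\langle u,\xi_N\rangle}\big]\,\Ex\big[e^{\mathrm i\bar u\eta_N}\big]
 \to\exp\Big(-\frac12\sum_{i,j}u_iu_j\,v\big(1-\max\{t_i,t_j\}\big)\Big).
\]
The second factor on the left tends to $\exp(-\bar u^2\Psi'(\theta-\alpha))$, which is
nonzero. Dividing by it and using $v-2\Psi'(\theta-\alpha)=\sigma^2$, we obtain
\[
 \Ex\big[e^{\mathrm i\langle u,\xi_N\rangle}\big]
 \to\exp\Big(-\frac12\sum_{i,j}u_iu_j\big(\sigma^2-v\max\{t_i,t_j\}\big)\Big).
\]
The theorem follows from L\'evy's continuity theorem. \qed

\end{document}
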